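# Kernel reconstruction for Pfaffian point processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how far the correlation functions of a Pfaffian point process determine its matrix kernel. An analytic kernel is unique up to gauge unless it is integrable or a finite rank perturbation of a determinantal kernel. For full integrable kernels on an interval, uniqueness holds in rank at least nine, whereas in rank eight there are exactly three solutions, permuted by triality.

## 1. Introduction

Let $X$ be a set. A *kernel* on $X$ is a map $K\colon X\times X\to M_2(\mathbb C)$ with $K(u,s)=-K(s,u)^T$. Its *correlation functions* are
$$\rho(S)=\operatorname{Pf}\,(K(s,u))_{s,u\in S},\qquad S\subset X \text{ finite},$$
and a point process with such correlation functions is called *Pfaffian*. Two kernels are *equivalent* if they have the same correlation functions. This is the case if they differ by a *gauge transformation*
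$$K'(s,u)=\gamma(s)^TK(s,u)\gamma(u),\qquad \gamma\colon X\to SL_2(\mathbb C).$$
The *kernel reconstruction problem* is to find all gauge classes of kernels equivalent to a given one. It is the Pfaffian counterpart of Bufetov's question on determinantal kernels, recorded in [St].

By an *analytic kernel* we mean a real-analytic kernel on a connected open set $X\subset\mathbb R^d$. Let $\mathcal F$ be the fraction field of the ring of complex-valued analytic functions on $X$. For analytic kernels we take gauge transformations in $SL_2(\mathcal F)$. A function of two points has *finite rank* if it lies in $\mathcal F\otimes\mathcal F$.

We call $K$ *almost determinantal* if $e(s)^TK(s,u)e(u)$ has finite rank for some nonzero $e\in\mathcal F^2$. Up to gauge and a finite rank perturbation, such a kernel has zero $(1,1)$-entry, which turns its Pfaffians into determinants.

We call $K$ *integrable*, as in [IIKS], if $(x(s)-x(u))K(s,u)$ has finite rank for some nonconstant $x\in\mathcal F$. Equivalently,
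$$K(s,u)=\frac{F(s)^TF(u)}{x(s)-x(u)},\qquad F^TF=0,\tag{1.1}$$
for an $R\times2$ matrix $F$ over $\mathcal F$. It is *full of rank $R$* if the $\binom R2$ maximal minors of $F$ are linearly independent over $\mathbb C(x)$.

**Theorem 1.1.** *Let $K$ be an analytic kernel, and consider the analytic kernels equivalent to $K$.*

1. *If $K$ is neither almost determinantal nor integrable, they form one gauge class.*
2. *If $K$ is full of rank $R\ge9$, they form one gauge class.*
3. *If $K$ is full of rank $8$, they form at most three gauge classes. There are exactly three when $X$ is an interval and $x$ is its coordinate.*

The three classes in (3) come from the triality of $\mathfrak{so}_8$, and they occur for actual point processes (Example 6.3).

The kernels of the orthogonal and symplectic ensembles [TW] have the form
$$K=\begin{pmatrix}k&\partial_uk\\ \partial_sk&\partial_s\partial_uk\end{pmatrix},\qquad k(u,s)=-k(s,u).\tag{1.2}$$
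For instance, the sine kernels for $\beta=4$ and $\beta=1$ are given by
$$k_4=\frac12\int_0^{u-s}\frac{\sin\pi r}{\pi r}\,dr,\qquad k_1=2k_4-\frac12\operatorname{sgn}(u-s),$$
where the derivatives ignore the jump.

**Theorem 1.2.**

1. *Let $k$ be analytic on an interval, and let the functions $k(\cdot,u)$ span a space of dimension at least $14$. Then the analytic kernels equivalent to (1.2) form one gauge class.*
2. *Any kernel on $\mathbb R$, with no regularity assumed, which is equivalent to the sine kernel for $\beta=1$ or $\beta=4$ is a gauge transform of it.*

Part (1) includes all symplectic ensembles of at least seven particles with a positive analytic weight.

The determinantal problem was solved for symmetric kernels in [St], and under a nondegeneracy condition in [Ma]. Its version for finite matrices is treated in [Lo, Al, CGGR]. For Pfaffian kernels, the only earlier uniqueness result we know is due to Borodin and Rains [BR, Section 4]. It concerns a generic kernel on a finite set, and so does not decide the question for any specified kernel. Apart from the kernels in Theorem 1.2, we do not classify the two exceptional families of Theorem 1.1.(1) beyond the cases (2) and (3).

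Rayleigh differences, which appear in Section 2, were applied to principal minors in [AV, Al]. In Section 3 we recover linear data from a divisor class on an incidence variety that is a small resolution, a technique used for multiview varieties in [IMU].

Sections 2 and 3 reduce the problem to the singularities of a fourfold attached to seven points. The three parts of Theorem 1.1 occupy Sections 4, 5, and 6, and Section 4 also contains the proof of Theorem 1.2. Section 7 compares our results with earlier ones.

## 2. Tilts and tangencies

Let $K$ be a kernel on a set $X$ with at least seven points. Put $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and $Q=J^{-1}K$. Write $\beta\wedge\beta'=\beta^TJ\beta'$, and let $\overline M$ be the adjugate of $M\in M_2(\mathbb C)$. Then
$$Q(u,s)=\overline{Q(s,u)},\qquad \beta\wedge M\beta'=\overline M\beta\wedge\beta'.$$

For a finitely supported $t\colon X\to\mathbb C$, set $f(t)=\sum_S\rho(S)\prod_{s\in S}t_s$. One has $f(t)^2=\det(1+tQ)$, as in [Ra, Section 8]. When $f(t)\neq0$, define the *tilt* $K^t=JQ^t$ by
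$$Q^t=Q(1+tQ)^{-1}=(1+Qt)^{-1}Q.$$
This is a finite rank perturbation of $K$, and corresponds to reweighting by a multiplicative functional [BCQ]. Its generating function is $t'\mapsto f(t+t')/f(t)$, so tilting preserves equivalence. With $\partial_v=\partial/\partial t_v$, we have
$$\partial_vQ^t(s,u)=-Q^t(s,v)Q^t(v,u).\tag{2.1}$$

Set $g_{su}=f(t)Q^t(s,u)$, so that $g_{ss}=\partial_sf$. By the Schur complement formula, each entry of $Jg_{su}$ is the generating function of the Pfaffians of $K|_S$ bordered by one row at $s$ and one at $u$. Hence $g_{su}$ is a multi-affine polynomial that does not involve $t_s$ or $t_u$. From (2.1) we obtain
$$g_{so}g_{ou}=g_{su}\,\partial_of-f\,\partial_og_{su}.\tag{2.2}$$
In particular, for $o\ne s$, the polynomial
$$\Delta_{os}:=\det g_{os}=\partial_of\,\partial_sf-f\,\partial_o\partial_sf$$
is a Rayleigh difference of $f$, and is the same for equivalent kernels.

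Now consider a kernel on a finite set $A$. For $b\in(\mathbb C^2)^A$ and $a\in A$, put
$$\nu_a(b)=(b_a,(Qb)_a)\in\mathbb C^4,\qquad q_a(b)=b_a\wedge(Qb)_a.$$
Thus $q_a$ is the pull-back of a nondegenerate quadratic form on $\mathbb C^4$, whose polar form we denote by $\langle\ ,\ \rangle$. Since $\sum q_a=b^TKb=0$, the image of $\nu=(\nu_a)$ is maximal isotropic in $(\mathbb C^4)^A$.

A *tangency* is a linearly independent pair $(b,c)$ such that, for every $a$, one has $q_a(b)=0$ and the vectors $\nu_a(b),\nu_a(c)$ are linearly dependent. We then call $b$ *exceptional*. These notions do not depend on the diagonal blocks of $K$, since changing those blocks composes each $\nu_a$ with an isometry.

**Lemma 2.1.** *Let $b\neq0$ be a common zero of the $q_a$ which is not exceptional, and let $T=\{a:\nu_a(b)=0\}$. Up to a scalar, the only linear relation among the components of $\nu_a$ for $a\in T$ and the differentials $d_bq_a$ for $a\notin T$ is $\sum d_bq_a=0$.*

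*Proof.* A relation has the form $\sum\langle w_a,\nu_a(\cdot)\rangle=0$, with $w_a\in\mathbb C\nu_a(b)$ for $a\notin T$. Maximal isotropy gives $w=\nu(c)$ for some $c$. Since $(b,c)$ is not a tangency, $c$ is a multiple of $b$. ∎

**Lemma 2.2.** *Let $Z$ be an irreducible variety of kernels on $A$, and let $K\in Z$ be general. Every tangency $(b,c)$ of $K$ satisfies $c^T\dot Kb=0$ for all $\dot K\in T_KZ$.*

*Proof.* Stratify the variety of triples $(K,b,c)$ into smooth pieces on which $T$ is constant. By generic smoothness, $\dot K$ lifts to a tangent vector $(\dot K,\dot b,\dot c)$ of the stratum. The variation of $\nu_a(b)$ is $\nu_a(\dot b)+(0,(\dot Qb)_a)$. It vanishes for $a\in T$ and is orthogonal to $\nu_a(b)$ otherwise, so it is always orthogonal to $\nu_a(c)$. Summing over $a$ gives $c^T\dot Kb=0$. ∎

For finite $A\subset X$, let $Z_A$ be the Zariski closure of the restrictions $K^t_A$, where $t$ is supported off $A$. An increasing chain of irreducible varieties stabilizes, so $Z_A$ is irreducible and is dominated by the tilts supported on any sufficiently large finite set. A *general tilt* means a general $t$ with such a support.

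**Lemma 2.3.** *If $K^t_A$ is general in $Z_A$ and $(b,c)$ is a tangency of $K_A^t$, then $Q^tb\wedge Q^tc$ vanishes on $X\setminus A$.*

*Proof.* For $u\notin A$, the vector $\partial_uK^t_A$ is tangent to $Z_A$. By (2.1),
$$c^T(\partial_uK_A^t)b=(Q^tb)(u)\wedge(Q^tc)(u).\tag{2.3}$$
Apply Lemma 2.2. ∎

## 3. The geometry of seven points

Consider a kernel on $A=\{o,1,\dots,6\}$, and set
$$N=\{\nu_o=0,\ q_1=\dots=q_6=0\}\subset\mathbb P^{13},\qquad \Gamma_i=N\cap\{\nu_i=0\}.$$
We distinguish two types of kernels.

- **Type I.** The exceptional points of $N$ are finite in number, and none lies on $\Gamma_1,\dots,\Gamma_6$.
- **Type II.** There is a linear surjection $\nu_*\colon\ker\nu_o\to\mathbb C^4$ under which a nondegenerate quadratic form pulls back to $q_*=\sum_{i=1}^6 y_iq_i$, with distinct $y_i$. The scheme $\Gamma_*=N\cap\{\nu_*=0\}$ is a smooth curve, contains all exceptional points of $N$, and is disjoint from $\Gamma_1,\dots,\Gamma_6$.

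Until Proposition 3.4, assume that the kernel is of one of these types. Put $I=\{1,\dots,6\}$ in type I, and $I=\{1,\dots,6,*\}$ in type II.

For $1\le i\le6$, the equation $b_i+t_i(Qb)_i=0$ describes one ruling of the quadric $q_i=0$. It defines a rational map $t_i\colon N\dashrightarrow\mathbb P^1$. Define $t_*$ by either ruling of $q_*=0$. Let $H_i$ be the class of a fiber of $t_i$, and let $h$ be the hyperplane class.

**Lemma 3.1.** *The scheme $N$ is a normal complete intersection of five quadrics in $\mathbb P^9$. The $\Gamma_i$ for $i\in I$ are disjoint smooth connected curves of ordinary double points, and $N$ has only finitely many other singular points. The class group of $N$ is generated by $h$ and the $H_i$.*

*Proof.* Since $\sum q_i=0$, all components of $N$ have dimension at least four, and so contain non-exceptional points. At such a point, Lemma 2.1 gives $3|T|+6$ independent linear forms vanishing at $b$. Hence $|T|\le2$. If $|T|=1$, then $N$ is smooth of dimension four at $b$.

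Each $\Gamma_i$ is a transverse intersection of four quadrics in $\mathbb P^5$. This follows from Lemma 2.1 for $i\neq *$, and from the definition for $i=*$. So $\Gamma_i$ is a smooth connected curve. Near it, $N$ is the hypersurface $q_i=0$ in a smooth fivefold on which the components of $\nu_i$ are part of a coordinate system. Normality follows from Serre's criterion.

The local class group at the generic point of $\Gamma_i$ injects into that of the completion, which is an ordinary threefold double point. It is therefore generated by $H_i$. After subtracting multiples of the $H_i$, any Weil divisor becomes Cartier at all points of codimension at most three of the affine cone over $N$. Complete intersection local rings of dimension at least four are parafactorial [SGA2, XI, 3.13]. The divisor is thus Cartier everywhere on the cone, including the vertex, so its class is a multiple of $h$. ∎

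Let $\widetilde N\subset N\times(\mathbb P^1)^I$ be the incidence variety of the rulings. It is a small resolution along every $\Gamma_i$, and has the same class group as $N$. Let $\Sigma$ be a general fiber of $(t_5,t_6)$ on $\widetilde N$.

**Lemma 3.2.**

1. *The surface $\Sigma$ is a K3 surface. For distinct $i,j\in I\setminus\{5,6\}$, the map $t_i$ is an elliptic fibration on $\Sigma$, and*
$$h^2=8,\qquad hH_i=4,\qquad H_i^2=0,\qquad H_iH_j=2.$$
2. *For $1\le s\le6$, the five maps $t_a$ with $a\in A\setminus\{o,s\}$ send $\widetilde N$ birationally onto $\{\Delta_{os}=0\}$. The polynomial $\Delta_{os}$ is irreducible of degree two in each variable, and remains so when up to three variables are given general values.*

*Proof.* Any four of the $q_i$ with $i\in I$ are linearly independent. Fixing $m$ of the $t_i$, where $2\le m\le4$, thus gives a nonempty subscheme of $\mathbb P^9$ defined by $2m$ linear equations and $5-m$ quadrics. For general values it avoids the remaining curves $\Gamma_j$ and the isolated singularities. It is then a general fiber on $\widetilde N$, and is smooth of dimension $4-m$. We obtain an intersection of three quadrics in $\mathbb P^5$, an elliptic quartic, and two points, respectively. This proves (1).

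Fixing five of $t_1,\dots,t_6$ leaves no quadratic equation. So the map in (2) has linear fibers in $\mathbb P^9$. As any four of the $t_i$ give a map of degree two, it is birational onto a hypersurface of degree two in each variable.

At a general point of $\widetilde N$ we have $(1+tQ)b=0$ for every value of $t_o$. Hence
$$f=\partial_of=0\quad\text{on }\widetilde N,\tag{3.1}$$
and $\Delta_{os}$ vanishes on that hypersurface.

Suppose $\Delta_{os}$ were identically zero. For general $t$ supported off $\{o,s\}$, take a nonzero vector $\beta$ supported at $s$ with $Q^t(o,s)\beta_s=0$. Then $(1+tQ)^{-1}\beta$ would give a point of $\widetilde N$ over $t$, contradicting $\dim\widetilde N=4$. Thus $\Delta_{os}$ is the reduced equation of the hypersurface. Its general slices are the images of the irreducible fibers found above. ∎

Let $K'$ be any kernel equivalent to $K$. No entry of $g'_{os}$, in any constant bases, vanishes on $\{\Delta_{os}=0\}$ or on the slices in Lemma 3.2.(2). Indeed, such an entry would be zero for degree reasons, and then $\Delta_{os}$ would factor. Hence $g'_{os}$ has generic rank one on these varieties, with nonconstant image and nonconstant kernel.

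By (2.2) and (3.1), $\overline{g'_{os}}\,g'_{ou}=0$ on $\widetilde N$. The image of $g'_{os}$ therefore defines a rational map
$$\lambda'\colon\widetilde N\dashrightarrow\mathbb P^1$$
independent of $s$. Let $\ell'$ be the restriction to $\Sigma$ of the class of its general fiber.

**Lemma 3.3.** *In type I, $\ell'=H_1+\dots+H_4-h$. In type II, $\ell'$ is this class, $H_*$, or $h-H_*$. In all cases $\ell'^2=0$.*

*Proof.* The base locus of $\lambda'$ meets a general $\Sigma$ in a finite set, so $\ell'^2\ge0$.

Let $\{i,j,k,s\}=\{1,2,3,4\}$, and let $C\subset\Sigma$ be a general fiber of $t_i$. On $C$, the matrix $g'_{os}$ has generic rank one, and its entries are sections of the line bundle $H_j+H_k$ of degree four. The degrees of its image map and kernel map thus add up to at most four. Both maps are nonconstant and $C$ is elliptic, so both have degree two. Hence $\ell'H_i=2$.

By Lemma 3.1, $\ell'=mh+\sum_{i=1}^4r_iH_i+nH_*$ with integer coefficients, where $n=0$ in type I. The equations $\ell'H_i=2$ show that the $r_i$ have a common value $r$, and give
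$$2m+3r+n=1,\qquad \ell'^2=2\big((1+r)^2-4r^2-n^2\big).$$
Since $\ell'^2\ge0$, the triple $(m,r,n)$ is $(-1,1,0)$, $(0,0,1)$, or $(1,0,-1)$. ∎

We return to kernels on $X$. For five distinct points, say that equivalent kernels $K',K''$ *agree at* $(o,s;a_1,a_2,a_3)$ if the following holds. For all values of the other variables $t_u$, there is a nonzero pair $(\gamma,\delta)\in M_2(\mathbb C)^2$ such that
$$\gamma\, g'_{os}=g''_{os}\,\delta\tag{3.2}$$
identically in $t_{a_1},t_{a_2},t_{a_3}$. This means that the maximal minors of a linear system vanish. These minors are polynomials with integer coefficients in $t$ and the entries of the kernels.

**Proposition 3.4.** *Let $A=\{o,1,\dots,6\}\subset X$. If a general member of $Z_A$ is of type I, any two kernels equivalent to $K$ agree at $(o,4;1,2,3)$. If it is of type II, then among any four such kernels there are two that agree there.*

*Proof.* Take a general tilt off $A$ and general $t_5,t_6$. We may assume that these values make some minor nonzero for each pair that does not agree. It suffices, by Lemma 3.3, to solve (3.2) at these values when $\ell'=\ell''$.

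In that case $\ell'^2=\ell'\ell''=0$, so $(\lambda',\lambda'')$ is a morphism from $\Sigma$ onto a curve. This curve is rational because $\Sigma$ is a K3 surface. An elliptic fiber $C$ maps to it with degree at least two, while $\lambda'$ and $\lambda''$ have degree two on $C$. Hence $\lambda''=\gamma\lambda'$ for some $\gamma\in SL_2(\mathbb C)$.

The matrix $\overline{g''_{o4}}\,\gamma\,g'_{o4}$ then vanishes on $\{\Delta_{o4}=0\}$. By degree it equals $\Delta_{o4}\delta$ for a constant matrix $\delta$, which gives (3.2). ∎

**Proposition 3.5.** *Suppose that a general member of $Z_A$ is of type I or II for every seven-point set $A\subset X$ and every $o\in A$. If two kernels $K',K''$ equivalent to $K$ agree at every quintuple, they differ by a gauge transformation.*

*Proof.* Fix $o,s,a_1,a_2$ and a large finite set $B$ of other points, and let $L=\mathbb C(t_u:u\in B)$. By Lemma 3.2, $\Delta_{os}$ is irreducible in $\overline L[t_{a_1},t_{a_2}]$. Consider the solutions of (3.2) over $\overline L$. If a nonzero solution had $\det\gamma=0$, then $\gamma$ and $\delta$ would both have rank one, and $g'_{os}$ would be triangular in suitable bases. This is impossible, so the solution space has dimension at most one.

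For each $a_3\in B$, agreement supplies a nonzero solution not involving $t_{a_3}$. The line of solutions is therefore defined over $\mathbb C$. By specialization, it does not change when $B$ is enlarged. Thus
$$g''_{os}=\gamma_{os}\,g'_{os}\,\delta_{os}^{-1}$$
for all $t$, with $\gamma_{os},\delta_{os}\in SL_2(\mathbb C)$ unique up to a common sign.

For a third point $u$, (2.2) gives
$$g''_{ou}g''_{us}=\gamma_{os}\,g'_{ou}g'_{us}\,\delta_{os}^{-1}.\tag{3.3}$$
Let $t_s$ and one further variable $t_a$ vary, and give the others general values. On the irreducible curve $\Delta_{ou}=0$, the matrices $g'_{us},g''_{us}$ are generically invertible, since $\Delta_{us}$ does not involve $t_s$. So $\gamma_{os}$ and $\gamma_{ou}$ both send the image of $g'_{ou}$ to that of $g''_{ou}$. This image is nonconstant, whence $\gamma_{os}=\pm\gamma_{ou}$.

Write $\gamma_{os}=\pm\gamma_o$. Taking adjugates shows that $\delta_{os}=\pm\gamma_s$. Hence $g''_{os}=\epsilon_{os}\gamma_og'_{os}\gamma_s^{-1}$ with symmetric signs $\epsilon_{os}$. By (3.3), $\epsilon_{os}=\epsilon_{ou}\epsilon_{us}$, so the signs can be absorbed into the $\gamma_o$. Now set $t=0$. ∎

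**Corollary 3.6.** *Let $K$ be analytic. Suppose that a general member of $Z_A$ is of type I (resp. II) for almost every seven-point set $A$ and every $o\in A$. Then the analytic kernels equivalent to $K$ form one gauge class (resp. at most three).*

*Proof.* Take two (resp. four) such kernels. Let $X_0$ be an infinite sequence of independent random points with a positive density on $X$. Almost surely, $X_0$ is dense and all its seven-point subsets satisfy the hypothesis. Also almost surely, any integer polynomial in the entries of our kernels that vanishes at one $n$-tuple of distinct points of $X_0$ vanishes on $X^n$.

By density, $Z_A$ is the same for $X_0$ and for $X$. Proposition 3.4 gives two kernels $K',K''$ that agree at one quintuple of $X_0$, and hence at all of them. By Proposition 3.5,
$$\gamma(s)^TK'(s,a)=K''(s,a)\gamma(a)^{-1}\qquad(s,a\in X_0).$$
Since $\Delta_{os}\ne0$, two of the columns of the $K'(\cdot,a)$ are independent over $\mathcal F$. Cramer's rule shows that $\gamma$ coincides on a dense set with a matrix over $\mathcal F$. This matrix is the required gauge transformation, by continuity. ∎

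## 4. Kernel reconstruction in the non-integrable case

Until the proof of Theorem 1.2, let $K$ be analytic and not almost determinantal.

**Lemma 4.1.** *For almost every $a_1,\dots,a_n$, the $2n$ columns of the $K(\cdot,a_i)$ are linearly independent over $\mathbb C$.*

*Proof.* Otherwise there is a finite-dimensional space $W$ of analytic vector functions modulo which the two columns of $K(\cdot,u)$ are dependent for every $u$. Apply to $K(\cdot,u)$ the linear combinations of point evaluations that annihilate $W$. The resulting rows have rank at most one over $\mathcal F$, so they annihilate some nonzero $e\in\mathcal F^2$. Then $K(\cdot,u)e(u)\in W$, and $e^TKe$ has finite rank. ∎

Fix a seven-point set $A$ with independent columns, and suppose that a general member of $Z_A$ has a tangency. We shall show that $K$ is integrable.

Tilting affects neither the hypotheses nor the conclusion. We may thus assume that $K_A$ is general in $Z_A$, and choose a tangency $(b,c)$ holomorphically on a small neighborhood of $K_A$ in $Z_A$. Call $t$ *admissible* if it is supported off $A$ and $K_A^t$ lies in this neighborhood. Put
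$$\psi_t=Q^t\,b(K^t_A),\qquad \chi_t=Q^t\,c(K_A^t).$$
These functions are linearly independent over $\mathbb C$. By Lemma 2.3, $\chi_t=x_t\psi_t$ for a nonconstant $x_t\in\mathcal F$.

Let $E$ be a field with $\mathbb C\subset E\subset\mathcal F$, and let $X'\subset X\setminus A$ be a dense open set, such that $K(\cdot,v)$ has entries in $E$ for all $v\in X'\cup A$. One choice is $E=\mathcal F$. We use only admissible $t$ supported in $X'$. For a fixed support, $\psi_t$ and $\chi_t$ move holomorphically in a finite-dimensional subspace of $E^2$.

Drop the subscript $t$, write $\dot\psi(u,v)=\partial_v\psi_t(u)$, and let $\equiv$ denote congruence modulo $E\otimes E$. By (2.1), the derivatives of $b$ and $c$ have entries in $E$ as functions of $v$. Hence
$$\dot\psi\equiv-Q(u,v)\psi(v),\qquad \dot\chi\equiv-x(v)Q(u,v)\psi(v).\tag{4.1}$$
Set $w=\dot\psi\wedge\psi(u)$. Differentiating $\psi\wedge\chi=0$ gives
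$$w\equiv\psi(u)^TK(u,v)\psi(v),\qquad p:=(x(u)-x(v))\,w\in E\otimes E.\tag{4.2}$$
Since $K$ is not almost determinantal, $p$ is not divisible by $x(u)-x(v)$. In particular $w\neq0$.

**Lemma 4.2.** *Let $\iota_1,\iota_2\colon E\to\Omega$ be $\mathbb C$-embeddings into a field, and let $U$ be the set of admissible $t$ with $\iota_1x_t\ne\iota_2x_t$. If $U$ is nonempty, the matrices $(\iota_1\psi_t)(\iota_2\psi_t)^T$ for $t\in U$ span $M_2(\Omega)$.*

*Proof.* The set $U$ is open for each fixed support. A subscript $i$ will mean that $\iota_i$ is applied in the variable $u$. Suppose that $\psi_1^TM\psi_2=0$ on $U$ for some $M\neq0$.

Fix $t\in U$, and write $M\psi_2=\alpha J\psi_1$ and $M^T\psi_1=\beta J\psi_2$ with $\alpha,\beta\in\Omega$. Differentiation gives $\alpha w_1+\beta w_2=0$ for all $v\in X'$. Therefore
$$\alpha\,(x_2-x(v))\,p_1+\beta\,(x_1-x(v))\,p_2=0\quad\text{in }\Omega\otimes E.$$
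Modulo $x_1-x(v)$, the factor $x_2-x(v)$ is the unit $x_2-x_1$. If $\alpha\ne0$, then $x_1-x(v)$ divides $p_1$. By faithful flatness of $\iota_1$, it follows that $x(u)-x(v)$ divides $p$, which is false.

So $M\psi_2=0$ throughout $U$. Then also $M\dot\psi_2=0$, which forces $w=0$, a contradiction. ∎

**Proposition 4.3.** *Under the above assumptions, $K$ is integrable.*

*Proof.* First take $E=\mathcal F$ and $\Omega=\operatorname{Frac}(\mathcal F\otimes\mathcal F)$, with the two natural embeddings. Lemma 4.2 and (4.2) show that $K$ has entries in $\Omega$. We may therefore choose $E$ finitely generated, with $K$ defined over $\operatorname{Frac}(E\otimes E)$ and with $X'$ as above.

The ring $E\otimes E$ is a regular Noetherian domain. By a *pole* we mean a height one prime of this ring at which a function is not regular. The kernel $K$ has a pole, since it does not have finite rank.

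Let $\mathfrak p$ be a pole of $K$, let $\Omega$ be its residue field, and let $M\neq0$ be the leading coefficient of $K$ at $\mathfrak p$. For $t\in U$, the function $\psi^TK\psi$ is regular at $\mathfrak p$ by (4.2), so $\psi_1^TM\psi_2=0$. Lemma 4.2 shows that $U$ is empty. Thus every $x_t$ belongs to the field
$$E_0=\{\phi\in E:\ \phi(u)-\phi(v)\in\mathfrak p\text{ for all poles }\mathfrak p\text{ of }K\}.$$
If $E$ has transcendence degree $n$, then $\Omega$ has transcendence degree $2n-1$, and is generated over $E_0$ by two copies of $E$. So $E_0$ is the function field of a smooth projective curve $C$.

It remains to show that the poles are simple. Fix $t$, and set $y(u,v)=\partial_vx_t(u)$. Differentiating $\iota_1x_t=\iota_2x_t$ shows that $y(\cdot,v)\in E_0$ for $v\in X'$. By (4.1),
$$y\,\psi(u)=\dot\chi-x(u)\dot\psi\equiv(x(u)-x(v))\,Q(u,v)\psi(v).\tag{4.3}$$

Choose a smooth affine model $Y$ of $E$ with a morphism $\pi\colon Y\to C$. After shrinking $Y$, the function $x$ is regular, one component of $\psi$ is invertible, and $y$ is regular on $Y\times Y$ away from $\pi(u)=\pi(v)$. The inclusion $E\subset\mathcal F$ gives an analytic map $j$ from a dense open subset of $X'$ to $Y$, with Zariski dense image.

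For $v$ in that subset, write $y(\cdot,v)=\phi_v\circ\pi$. The equality in (4.3) shows that $y(u,v)$ is analytic near $u=v$. As $\pi\circ j$ is not locally constant, $\phi_v$ has no pole at $\pi(j(v))$. So $y(\cdot,v)$ is regular on all of $Y$ for a Zariski dense set of $j(v)$. It follows that $y\in E\otimes E$.

The element $x(u)-x(v)$ has only simple zeros, because $E\otimes_{\mathbb C(x)}E$ is reduced. By (4.3), $Q(u,v)\psi_t(v)$ has at most simple poles for every $t$. Since $w\ne0$, two of the $\psi_t$ are independent over $E$. Hence $K$ has only simple poles, and $(x(u)-x(v))K$ has entries in $E\otimes E$. ∎

*Proof of Theorem 1.1.(1).* By Lemma 4.1 and Proposition 4.3, a general member of $Z_A$ has no tangency for almost every $A$. It is then of type I, and Corollary 3.6 applies. ∎

*Proof of Theorem 1.2.* For a kernel (1.2) and finitely supported $b$, we have $Kb=(\phi_b,\phi_b')^T$ off the support of $b$, where $\phi_b$ is a scalar function. Thus $Qb\wedge Qc$ is the Wronskian of $\phi_b$ and $\phi_c$. This also applies to $Q^tb=Q\widetilde b$, where $\widetilde b=(1+tQ)^{-1}b$.

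(1) By Lemma 2.3, a tangency of a general tilt gives a vanishing Wronskian, and hence a dependence among the 14 columns at $A$. An analytic curve that spans at least a plane is independent of its derivative at a general point. Apply this seven times to $u\mapsto k(\cdot,u)$, each time modulo the columns already chosen. We see that the 14 columns are independent for almost every $A$. Now use Corollary 3.6.

(2) Let $A$ be arbitrary, and suppose a general tilt has a tangency $(b,c)$. Then some nontrivial combination $e$ of $\widetilde b$ and $\widetilde c$ has $\phi_e=0$ on a half-line. The second component of $Ke$ is entire, so it vanishes identically. Taking its Fourier transform gives
$$\sum_u(e_{u,1}+i\omega e_{u,2})\exp(i\omega u)=0\qquad(|\omega|<\pi).$$
This forces $e=0$, a contradiction. Propositions 3.4 and 3.5, applied to the set $\mathbb R$, finish the proof. ∎

## 5. Kernel reconstruction in the case $R\ge9$

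In this section $R\ge8$, and $(\ ,\ )$ is the standard bilinear form on $\mathbb C^R$. A *frame* is an $R\times2$ matrix $F$ of rank two with $F^TF=0$. The group $SO_R$ acts transitively on frames. We put $\xi=FJF^T\in\mathfrak{so}_R$; its entries are the minors of $F$.

Fix distinct numbers $x_a$, indexed by a seven-point set $A$. Let $Z$ be the closure of the set of kernels on $A$ with arbitrary diagonal blocks and with off-diagonal blocks $F_a^TF_{a'}/(x_a-x_{a'})$, where the $F_a$ are frames.

Tilts preserve the form (1.1). Indeed, $[x,Q^t]=(1+Qt)^{-1}[x,Q](1+tQ)^{-1}$, so that
$$[x,K^t]=(F^t)^TF^t,\qquad F^t=F(1+tQ)^{-1}.\tag{5.1}$$

**Lemma 5.1.** *Let $K$ be full of rank $R$. For almost every $A$, the frames $(F^t(a))_{a\in A}$ of a general tilt are general.*

*Proof.* At $t=0$ we have $\partial_vF^t(a)=\xi(v)F(a)/(x(v)-x_a)$, where $x_a=x(a)$. Suppose that $\sum_a\operatorname{tr}(\eta_a\xi(v))/(x(v)-x_a)$ vanishes identically, with $\eta_a\in\mathfrak{so}_R$. Fullness gives $\sum\eta_a/(x-x_a)=0$, so all $\eta_a$ vanish. Hence the vectors $(\xi(v)/(x(v)-x_a))_a$ span $\mathfrak{so}_R^A$. The differential of $t\mapsto(F^t(a))_a$ is therefore surjective for a large support. ∎

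From now on the frames $F_a$ are general, with images $\Pi_a\subset\mathbb C^R$, and the diagonal blocks are zero. Identify $b\in(\mathbb C^2)^A$ with the rational function
$$\Psi(z)=\sum_a\frac{F_ab_a}{z-x_a}.$$
The space $V$ of these functions is defined by local conditions: $\Psi$ vanishes at infinity, and its only poles are simple poles at the $x_a$ with residues in $\Pi_a$. We have
$$(\Psi,\Psi)=2\sum_a\frac{q_a(b)}{z-x_a}.\tag{5.2}$$
Moreover, $\nu_a(\Psi)=0$ if and only if $\Psi$ is regular at $x_a$ and $\Psi(x_a)\perp\Pi_a$.

Let $V_0\subset V$ consist of the functions vanishing to order at least two at infinity. Let $\Gamma\subset\mathbb P(V_0)$ be the scheme defined by $(\Theta,\Theta)=0$.

**Lemma 5.2.** *The scheme $\Gamma$ is finite for $R\ge9$, and is a smooth curve for $R=8$. No $\nu_a$ vanishes at a point of $\Gamma$. If $R=8$, then $\dim V_0=6$.*

*Proof.* Suppose $\Theta\in\Gamma$ has exactly $n$ poles. Its numerator $P$ is a vector of binary forms of degree $n-2$ with $(P,P)=0$. Let $j$ be the degree of their greatest common divisor.

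Forms of degree $e$ without a common zero generate all forms of degree $2e$. So the scheme of null vectors of degree $e$ without a common zero, taken up to scalars, is smooth of dimension $(R-2)(e+1)$. The possible $[P]$ thus depend on $(R-2)(n-1)-(R-3)j$ parameters.

At each pole, the condition $P(x_a)\in\Pi_a$ defines a smooth subvariety of codimension $R-3$ in the isotropic Grassmannian. For general planes, the stratum of $\Gamma$ with these invariants is therefore empty or of dimension
$$n+2-R-(R-3)j,$$
and it is smooth when $j=0$. This number is nonnegative only if $j=0$ and $(R,n)$ is $(9,7)$, $(8,7)$, or $(8,6)$.

If $n=7$, no $\nu_a$ vanishes. If $n=6$ and $x_a$ is the missing pole, there are finitely many $\Theta$. They do not depend on $\Pi_a$ and satisfy $\Theta(x_a)\ne0$, so $\nu_a(\Theta)\ne0$ for general $\Pi_a$.

Let $R=8$. Then $\dim V_0\ge6$, and (5.2) gives three linear relations among the $q_a$ on $V_0$. Thus $\Gamma$ is cut out by four quadrics, and is nonempty with all components of dimension at least one. The count above shows that it is a curve, and that $\dim V_0=6$.

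It remains to check smoothness at a point with $n=6$. There, the tangent space of $\Gamma$ meets $\{\dot b_a=0\}$ trivially, by smoothness of the stratum. The equation $dq_a=\dot b_a\wedge(Qb)_a=0$ confines $\dot b_a$ to a line. So the tangent space has dimension one. ∎

**Lemma 5.3.** *Every exceptional point of $N$ lies in $(z-x_o)\Gamma$, and no $\nu_a$ with $a\ne o$ vanishes on that set.*

*Proof.* Let $(\Psi,\Xi)$ be a tangency. Adjoin an eighth point $u$, with general coordinate $z$ and any frame $F_u$. By (5.1), small tilts at $u$ stay in $Z$. Lemma 2.2 and (2.3) give
$$F_u^T\Psi(z)\wedge F_u^T\Xi(z)=0.$$
The isotropic planes span $\bigwedge^2\mathbb C^R$, so $\Xi=\phi\Psi$ for a nonconstant $\phi\in\mathbb C(z)$.

Let $z_0\in\mathbb P^1$ be a pole of $\phi$. Put $\Theta=\Psi/(z-z_0)$, or $\Theta=\Psi$ if $z_0=\infty$. Near $z_0$, this is a holomorphic multiple of $\Xi$, and elsewhere it is a holomorphic multiple of $\Psi$. It vanishes to order at least two at infinity. Hence $\Theta\in\Gamma$.

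If $z_0\ne x_o$, then $\nu_o(\Psi)=0$ implies $\nu_o(\Theta)=0$, contrary to Lemma 5.2. So $z_0=x_o$. The last assertion also follows from Lemma 5.2. ∎

*Proof of Theorem 1.1.(2).* Lemmas 5.1–5.3 show that a general member of $Z_A$ is of type I for almost every $A$. Apply Corollary 3.6. ∎

## 6. Triality for $R=8$

**Lemma 6.1.** *For $R=8$, a general member of $Z$ is of type II.*

*Proof.* For $\Psi\in\ker\nu_o$, let $\nu_*(\Psi)$ be the class of $\Psi(x_o)$ in the four-dimensional quadratic space $\Pi_o^\perp/\Pi_o$. By (5.2), its square is $2\sum_{a\ne o}q_a/(x_o-x_a)$, and these coefficients are distinct.

The kernel of $\nu_*$ is $(z-x_o)V_0$, of dimension six. As $\dim\ker\nu_o\ge10$, the map $\nu_*$ is surjective. Finally, $\Gamma_*=(z-x_o)\Gamma$ as schemes, so Lemmas 5.2 and 5.3 give the remaining conditions. ∎

Now let $X$ be an interval, let $x(s)=s$, and let $K$ be full of rank eight. The rows of $F$ are linearly independent over $\mathbb C$, so $F$ is analytic by (1.1).

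The matrices $FJF^T$ attached to frames form the minimal nilpotent orbit of $\mathfrak{so}_8$. Every automorphism $\sigma$ of $\mathfrak{so}_8$ preserves this orbit. We can therefore write
$$\sigma(\xi(s))=F_\sigma(s)JF_\sigma(s)^T,\qquad F_\sigma^TF_\sigma=0,$$
with $F_\sigma$ analytic. To see this, divide $\sigma(\xi)$ by a scalar function to remove its zeros, trivialize the resulting plane bundle on the interval, and absorb the scalar into one column. Let $K_\sigma$ be the analytic kernel (1.1) defined by $F_\sigma$.

The recursion in the next proof is the Ward identity for currents [KZ]. Its invariance under triality is familiar from the fermionic constructions of affine $\mathfrak{so}_8$; see [FFR].

**Lemma 6.2.** *The kernel $K_\sigma$ is equivalent to $K$.*

*Proof.* The correlation functions are determined by the coefficients of the square-free monomials in $\log f=\frac12\operatorname{tr}\log(1+tQ)$. For $n\ge2$ distinct points, this coefficient is $-c_n/2$, where
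$$c_n(\xi_1,\dots,\xi_n)=\sum\frac{\operatorname{tr}(\xi_{i_1}\cdots\xi_{i_n})}{(x_{i_1}-x_{i_2})\cdots(x_{i_n}-x_{i_1})}$$
and the sum runs over cyclic orders. For arbitrary matrices $\xi_i$ and $n\ge3$, partial fractions in $x_n$ give
$$c_n=\sum_{i<n}\frac{c_{n-1}(\xi_1,\dots,[\xi_i,\xi_n],\dots,\xi_{n-1})}{x_i-x_n}.$$
Also $c_2=-\operatorname{tr}(\xi_1\xi_2)/(x_1-x_2)^2$. The trace form is a multiple of the Killing form, so all $c_n$ are invariant under $\sigma$.

For $n=1$, work at a point with $\xi\ne0$, and write $dF/ds=\eta F$ with $\eta\in\mathfrak{so}_8$. Then $K(s,s)=-F^T\eta F$, so $2\rho(\{s\})=\operatorname{tr}(\eta\xi)$. Since $\xi\in[\mathfrak{so}_8,\xi]$, this trace is the same for all solutions $\eta$ of $d\xi/ds=[\eta,\xi]$. It is thus invariant under $\sigma$ as well. ∎

*Proof of Theorem 1.1.(3).* Lemmas 5.1 and 6.1 and Corollary 3.6 give at most three gauge classes.

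On an interval, let $\sigma$ be an outer automorphism of order three. The kernels $K,K_\sigma,K_{\sigma^2}$ are equivalent by Lemma 6.2. Suppose that two of them, with frames $F'$ and $F''$, differ by a gauge transformation $\gamma$. The columns of the $F''(s)$ and those of the $F'(s)\gamma(s)$ have the same inner products, and both families span $\mathbb C^8$. Hence $F''=OF'\gamma$ for a constant $O\in O_8$.

The $\xi(s)$ span $\mathfrak{so}_8$, so $\sigma^{\pm1}$ is conjugation by $O$. This is impossible, because the image of $O_8$ in the outer automorphism group has order two. ∎

**Example 6.3.** We construct a point process whose kernel is full of rank eight. Embed the real quaternions $\mathbb H$ in $M_2(\mathbb C)$ in the usual way, and put $\mathbf J=\operatorname{diag}(J,J,J,J)$. The quaternionic adjoint of $F\in\mathbb H^4$ is $F^*=J^{-1}F^T\mathbf J$. As $\Lambda$ runs over the positive definite Hermitian matrices in $M_4(\mathbb H)$, the matrices $\eta=-\mathbf J\Lambda$ fill an open subset of a real form of $\mathfrak{so}_8$.

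Choose very general $\Lambda_1,\dots,\Lambda_{28}$. Let $F_0\in\mathbb H^4$ be the frame with blocks $1,\operatorname{diag}(i,-i),0,0$, and set
$$F(s)=e^{s\eta_{28}}\cdots e^{s\eta_1}F_0.$$
Each $\eta_j$ is regular semisimple. Their eigenvalues, one from each opposite pair, are linearly independent over $\mathbb Q$. So the curve $(s,e^{s\eta_1},\dots,e^{s\eta_{28}})$ is Zariski dense in the product of $\mathbb C$ with 28 maximal tori. Since the $\eta_j$ span $\mathfrak{so}_8$, the product of these tori is dense in $SO_8$. The kernel is therefore full.

Put $\Lambda(r)=\Lambda_j$ for $j-1<r\le j$, and let $F_r(s)$ solve $\partial_rF_r=-s\mathbf J\Lambda(r)F_r$ with initial value $F_0$. Differentiating $F_r(s)^TF_r(u)$ in $r$ gives
$$Q(s,u)=\int_0^{28}F_r(s)^*\Lambda(r)F_r(u)\,dr.$$
Thus $Q$ is a continuous positive semidefinite kernel with values in $\mathbb H$. On a bounded interval, a small positive multiple of $Q$ has summable eigenvalues in $[0,1]$. Such a kernel defines a Pfaffian point process by [Ka, Theorem 1.3].

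## 7. Comparison with finite and determinantal kernels

The model for a reconstruction theorem in the determinantal setting is the following.

**Theorem 7.1** ([Lo]). *Let $M$ be an irreducible square matrix of size at least four. Suppose that, for each partition of the indices into two parts of size at least two, one of the two off-diagonal blocks has rank at least two. Then every matrix with the same principal minors is diagonally similar to $M$ or to $M^T$.*

When a determinantal kernel is written in Pfaffian form with zero diagonal entries, both diagonal similarity and transposition become gauge transformations. Triality is thus a further kind of ambiguity. It resembles Donagi's tetragonal construction [Do], which gives three double covers with one Prym variety.

Borodin and Rains [BR, Section 4] obtain uniqueness for a generic Pfaffian kernel on $n\ge5$ points from a computation at a random point. For $n\ge7$, Propositions 3.4 and 3.5 give an explicit sufficient condition: no restriction to seven points has a tangency. This condition is open, so it passes to general tilts. It holds generically, by Lemma 2.2 applied to the space of all kernels.

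Some non-uniqueness is known for degenerate kernels. Kieburg [Ki] found additional Pfaffian structures for unitary ensembles. Okada's factorization [Ok] of the Pfaffian of $(a_i-a_j)(b_i-b_j)/(x_i-x_j)$ shows that a product of two such Pfaffians can be regrouped in three ways.

**Remark 7.2.** Almost determinantal kernels must be excluded in Theorem 1.1.(1). For real-analytic $\phi$ with $\phi'>0$, the kernel
$$\operatorname{diag}\left(\phi(s)-\phi(u),\ \frac{(s-u)^2e^{su}}{\phi(s)-\phi(u)}\right)$$
is not integrable, since the functions $s\mapsto e^{su}$ do not lie in a finitely generated field. Its only nonzero correlation function on nonempty sets is the two-point function, which does not depend on $\phi$. The trace of $Q$ around a four-cycle is gauge invariant, and determines the cross-ratio of the values of $\phi$ up to two choices. So these equivalent kernels form infinitely many gauge classes.

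We do not know whether fullness can be dropped, in the sense that uniqueness holds for every analytic kernel that is neither almost determinantal nor of the form (1.1) with $R\le8$.
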